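\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Submatrices and Paving]{Finite Submatrices and the Paving of
Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casazza, Edidin, Kalra and Paulsen
that reduces paving to reflections and to projections with diagonal $1/2$.
We also sharpen their estimate on the paving constants of these
projections, and we obtain their counterexamples to a conjecture of Akemann
and Anderson from a single trace computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cl D$ be the algebra of diagonal operators in $B(\ell^2(\bb N))$.
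The {\em Kadison-Singer problem} \cite{KS} asks whether each pure state on
$\cl D$ has only one extension to a state on $B(\ell^2(\bb N))$.
J.~Anderson \cite{A} recast it as a question about paving matrices with
zero diagonal. P.~Casazza, D.~Edidin, D.~Kalra and V.~Paulsen
\cite[Theorem~3]{CEKP} showed that it suffices to pave reflections with
zero diagonal, or projections with diagonal $1/2$. A.~Marcus, D.~Spielman
and N.~Srivastava \cite{MSS} used this reduction when they settled the
problem. Nothing below depends on their work.

The reduction is an equivalence of six statements, and \cite{CEKP} proves
it by a chain of implications. M.~Bownik \cite[Lemmas~2.4 and~2.5]{B}
follows the same route. The shortest treatment that we know of the passage
from projections to self-adjoint matrices is that of D.~Timotin
\cite[Theorem~8.2]{T}, who credits the dilation he uses to A.~Valette. It
does not address the full equivalence.

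In this paper we replace the chain by one observation. Pavability depends
only on finite principal submatrices, and up to the map
$T\mapsto (I+T)/2$ all six classes have the same ones. The tools are
Halmos' dilation \cite{H}, the compactness argument of de~Bruijn and
Erd\H{o}s \cite{BE}, and the common refinement of two partitions. All three
occur in some form in the earlier proofs, which were already short, so the
gain for this theorem lies in how little is asked of them. We then treat
the other two results announced in \cite{CEKP}. For the last of these,
which has the longest proof there, we use a different method. Results of
\cite{CEKP} are numbered as in the arXiv version.

\section{The Equivalences of the Paving Conjecture}

We first fix the notation. If $T$ is an operator on $\ell^2(J)$ and
$B\subseteq J$, then $T_B$ is the principal submatrix of $T$ with rows and
columns in $B$. Shrinking $B$ cannot increase $\|T_B\|$.

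\begin{defn}
An $(r,\epsilon)$-paving of $T$ is a partition of $J$ into $r$ sets $B$,
possibly empty, each satisfying $\|T_B\|\le\epsilon$. A class of operators
is $(r,\epsilon)$-pavable if all of its members have such a paving.
\end{defn}

We work with the following classes of complex matrices, of all finite
sizes:
\begin{itemize}
\item $\cl S$, the self-adjoint contractions with zero diagonal,
\item $\cl R=\{R\in\cl S: R^2=I\}$, the reflections with zero diagonal,
\item $\cl P_{1/2}=\{(I+R)/2: R\in\cl R\}$, the projections with diagonal
$1/2$.
\end{itemize}
The same conditions on $\ell^2(\bb N)$ define $\cl S_\infty$,
$\cl R_\infty$ and $\cl P^\infty_{1/2}$.

Here is the theorem of \cite{CEKP}, with the relation between its two
parameters made explicit.

\begin{thm}\label{Main}
Let $\epsilon\ge0$ and consider the statements:
\begin{enumerate}
\item $\cl S_\infty$ is $(r_1,\epsilon)$-pavable,
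\item $\cl R_\infty$ is $(r_1,\epsilon)$-pavable,
\item $\cl P^\infty_{1/2}$ is $(r_2,\frac{1+\epsilon}{2})$-pavable,
\item $\cl S$ is $(r_1,\epsilon)$-pavable,
\item $\cl R$ is $(r_1,\epsilon)$-pavable,
\item $\cl P_{1/2}$ is $(r_2,\frac{1+\epsilon}{2})$-pavable.
\end{enumerate}
For each $r_1$, statements (1), (2), (4), (5) are equivalent, and for each
$r_2$, statements (3), (6) are equivalent. The first group implies the
second with $r_2=r_1$, and the second implies the first with $r_1=r_2^2$.
\end{thm}

\begin{proof}
Write $\Fin(\cl T)$ for the set of finite principal submatrices of members
of a class $\cl T$. For any $r$ and any $\eta\ge0$, {\em $\cl T$ is
$(r,\eta)$-pavable if and only if $\Fin(\cl T)$ is.} Indeed, pavings
restrict to submatrices. Conversely, let $T\in\cl T$ act on
$\ell^2(\bb N)$. The maps $\bb N\to\{1,\dots,r\}$ whose fibers pave the
leading $n\times n$ corner of $T$ form a nonempty closed subset of the
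compact space $\{1,\dots,r\}^{\bb N}$. These subsets decrease with $n$, so
some map lies in all of them. Its fibers pave $T$, because
$\|T_B\|=\sup_n\|T_{B\cap\{1,\dots,n\}}\|$.

Each $A\in\cl S$ commutes with $D=\sqrt{I-A^2}$, and so is a corner of
$$
R=\begin{pmatrix}A&D\\ D&-A\end{pmatrix}\in\cl R
\qquad\text{and of}\qquad R\oplus R\oplus\cdots\in\cl R_\infty .
$$
Since finite principal submatrices of members of $\cl S$ or $\cl S_\infty$
lie in $\cl S$,
\begin{gather*}
\Fin(\cl S)=\Fin(\cl S_\infty)=\Fin(\cl R)=\Fin(\cl R_\infty)=\cl S,\\
\Fin(\cl P_{1/2})=\Fin(\cl P^\infty_{1/2})=\tfrac12(I+\cl S).
\end{gather*}
This proves the equivalences within each group, and it remains to compare
$\cl S$ with $\frac12(I+\cl S)$.

For $A\in\cl S$ and $B$ nonempty, one of $\pm\|A_B\|$ is an eigenvalue of
$A_B$, so
$$
1+\|A_B\|=\max\{\|I+A_B\|,\ \|I-A_B\|\}.
$$
Thus a partition paves $A$ with bound $\epsilon$ exactly when it paves both
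$(I+A)/2$ and $(I-A)/2$ with bound $(1+\epsilon)/2$. This gives (6) from
(4) with $r_2=r_1$. Given (6), pave these two members of
$\frac12(I+\cl S)$ separately and take the common refinement, which has
$r_2^2$ pieces.
\end{proof}

For $\epsilon<0$ all six statements fail, as one sees from a single
diagonal entry, so every case of \cite[Theorem~3]{CEKP} is covered.

Note that only a finite matrix was dilated, that no step had to be repeated
for operators on $\ell^2(\bb N)$, and that one norm identity took the place
of the operator inequalities of \cite{CEKP}, \cite{B} and \cite{T}. Also,
(3) and (6) come out with the same $r_2$, whereas the chain in \cite{CEKP}
links them only after squaring. We have not removed the square in
$r_1=r_2^2$. See \cite{RS} for two-sided pavings with $O(\epsilon^{-2})$
pieces, obtained by much deeper methods.

Anderson's theorem \cite{A} says that the Kadison-Singer problem has a
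positive answer if and only if $\cl S$ is $(r,\epsilon)$-pavable for some
$r$ and some $\epsilon<1$. With it we recover \cite[Corollary~4]{CEKP}.

\begin{cor}
The following are equivalent:
\begin{enumerate}
\item the Kadison-Singer problem has a positive answer,
\item each member of $\cl R_\infty$ has an $(r,\epsilon)$-paving for some
$r$ and some $\epsilon<1$,
\item $\cl R$ is $(r,\epsilon)$-pavable for some $r$ and some
$\epsilon<1$,
\item each member of $\cl P^\infty_{1/2}$ has an $(r,\epsilon)$-paving for
some $r$ and some $\epsilon<1$,
\item $\cl P_{1/2}$ is $(r,\epsilon)$-pavable for some $r$ and some
$\epsilon<1$.
\end{enumerate}
\end{cor}

\begin{proof}
By Anderson's theorem and Theorem~\ref{Main}, (1), (3) and (5) are
equivalent and imply (2) and (4). If (3) fails, choose $R_m\in\cl R$ with
no $(m,1-1/m)$-paving. Then $\bigoplus_m R_m$ violates (2). In the same
way (4) implies (5).
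\end{proof}

\section{Lower Bounds for the Paving Constants}

It is shown in \cite[Theorems~6 and~8]{CEKP} that $\epsilon\ge1/\sqrt r$ if
$\cl R$ is $(r,\epsilon)$-pavable, and that $\epsilon\ge1/(r-1)$ if
$\cl P_{1/2}$ is $(r,\frac{1+\epsilon}{2})$-pavable. Since
$\Fin(\cl P_{1/2})=\frac12(I+\cl S)$, we may test the second hypothesis on
any member of $\cl S$, and the perturbation result
\cite[Proposition~7]{CEKP} is not needed. The next theorem contains both
bounds and improves the second when $r\ge3$.

\begin{thm}\label{Est}
Let $r\ge2$ and $\epsilon\ge0$. If $\cl P_{1/2}$ is
$(r,\frac{1+\epsilon}{2})$-pavable, then
$$
\epsilon\ge\max\Big\{\frac1{\sqrt r},\ \frac1{r-1}\Big\}.
$$
\end{thm}

\begin{proof}
Let $A\in\cl S$ be $n\times n$. The largest piece $B$ of a paving of
$(I+A)/2$ has $|B|\ge n/r$, and every eigenvalue of $A_B$ is at most
$\epsilon$. We make two choices of $A$.

Start with $C=(0)$ and repeatedly replace $C$ by
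$$
\begin{pmatrix}C&C+I\\ C-I&-C\end{pmatrix}.
$$
By induction this gives, for each power of two $n$, a real skew-symmetric
$n\times n$ matrix $C$ with entries $\pm1$ off the diagonal and
$C^2=-(n-1)I$. For $n\ge2$ take $A=iC/\sqrt{n-1}\in\cl S$. The complex
conjugate of $A_B$ is $-A_B$, so the spectrum of $A_B$ is symmetric about
$0$ and $\|A_B\|\le\epsilon$. The length of a column of $A_B$ now gives
$\epsilon^2\ge(n/r-1)/(n-1)$. Let $n\to\infty$.

Next let $n=mr+1$, and let $P$ be the projection onto the span of $n-m$
columns of the $n\times n$ Fourier matrix. Its diagonal entries all equal
$\delta=(n-m)/n$. The matrix $A=P/\delta-I$ has zero diagonal and
eigenvalues $-1$ and $m/(n-m)\le1$, so $A\in\cl S$. As $|B|\ge m+1$, some
nonzero vector in the range of $P$ is supported in $B$. Hence
$\epsilon\ge m/(n-m)=m/(m(r-1)+1)$. Let $m\to\infty$.
\end{proof}

\begin{cor}
None of the six classes in Theorem~\ref{Main} is $(2,\eta)$-pavable for any
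$\eta<1$.
\end{cor}

\begin{proof}
Otherwise Theorem~\ref{Main} would make $\cl P_{1/2}$
$(2,\frac{1+\epsilon}{2})$-pavable for some $0\le\epsilon<1$, contrary to
Theorem~\ref{Est}.
\end{proof}

The use of conference matrices and the dimension count both come from
\cite{CEKP}. Taking the conference matrix skew is what makes the first
bound apply to projections. The doubling construction is classical, and
partitions of such matrices are studied in \cite{RNC} and
\cite[Theorem~1.2]{SWZ}. Explicit projections that cannot be uniformly
$2$-paved are given in \cite{CFMT}.

\section{The Akemann-Anderson Conjecture}

For a projection $P\in M_n$, let $\delta_P$ be its largest diagonal entry.
A {\em diagonal symmetry} is a diagonal matrix with entries $\pm1$.

\medskip
{\bf Conjecture A \cite[7.1.1]{AA}.} Every projection $P\in M_n$ satisfies
$\|PSP\|\le2\delta_P$ for some diagonal symmetry $S$.
\medskip

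N.~Weaver \cite{W} disproved this, and \cite[Theorem~15]{CEKP} finds
further counterexamples among the Gram matrices of uniform equiangular
Parseval frames. These are the projections whose diagonal is constant and
whose other entries have constant modulus. The proof there reduces $P$ and
$S$ to $2\times2$ blocks and estimates the extreme eigenvalues of a corner
of $P$. It is enough to compute one trace.

\begin{thm}\label{AA}
Let $n\ge2$, and let $P\in M_n$ be a projection of rank $k\ge1$ with
constant diagonal and with off-diagonal entries of constant modulus. Then
every diagonal symmetry $S$ satisfies
$$
\|PSP\|^2\ge\frac{k-1}{n-1}.
$$
In particular, if $\|PSP\|\le2\delta_P$ for some $S$, then
$(k-1)n^2\le4k^2(n-1)$.
\end{thm}

\begin{proof}
The diagonal entries of $P=(p_{i,j})$ equal $\delta=k/n$. If the others
have modulus $c$, then $P^2=P$ gives $\delta=\delta^2+(n-1)c^2$. Let
$s_1,\dots,s_n$ be the diagonal entries of $S$. Since $PSP$ is self-adjoint
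of rank at most $k$,
\begin{align*}
k\|PSP\|^2&\ge\Tr(PSPS)=\sum_{i,j}s_is_j|p_{i,j}|^2\\
&=n(\delta^2-c^2)+c^2\Big(\sum_is_i\Big)^2
\ge n(\delta^2-c^2)=\frac{k(k-1)}{n-1}.\qedhere
\end{align*}
\end{proof}

The matrix $(|p_{i,j}|^2)$ used here is the one behind Gerzon's bound for
equiangular lines \cite{LS}.

\begin{cor}
For each prime power $q\ge5$, Conjecture A fails for a projection of rank
$k=q+1$ and size $n=q^2+q+1$.
\end{cor}

\begin{proof}
By Singer's theorem \cite{S}, there is a set $E$ of $k$ residues modulo $n$
such that each nonzero residue is a difference of two elements of $E$ in
exactly one way. As in \cite{XZG}, put $\omega=e^{2\pi i/n}$ and
$p_{a,b}=\frac1n\sum_{d\in E}\omega^{(a-b)d}$. This is a projection of rank
$k$ with constant diagonal, and for $a\ne b$,
$$
n^2|p_{a,b}|^2=k+\sum_{t=1}^{n-1}\omega^{(a-b)t}=k-1 .
$$
Theorem~\ref{AA} gives
$\|PSP\|^2\ge1/(q+1)>4/q^2>(2\delta_P)^2$ for every $S$.
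\end{proof}

\end{document}
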